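\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\m}{\mathfrak{m}}
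\newcommand{\II}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{The smooth components of the Nori-Hilbert scheme of a $2$-Calabi-Yau algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated $2$-Calabi-Yau algebra over an algebraically closed field of characteristic zero, and let $\Hilb^n_A$ be the scheme of its left ideals of codimension $n$. Bocklandt, Galluzzi and Vaccarino decided when a component of $\Hilb^n_A$ is smooth, provided that it contains a simple representation moving in a family of dimension greater than two.\\
We remove both hypotheses and list all smooth components. Up to multiplication by an ideal attached to a Weyl group element, they are products of Grassmannians, Brauer-Severi schemes and Hilbert schemes of points on smooth surfaces. Every other connected component is singular even with its reduced structure. We also characterize the smooth points, and find the image of the singular locus under the Hilbert-Chow morphism.
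\end{abstract}

\section{Introduction}\label{intro}
Fix an algebraically closed field $k$ of characteristic zero and a finitely generated $k$-algebra $A$. The left ideals of codimension $n$ in $A$ are the points of the Nori-Hilbert scheme $\Hilb^n_A$. For the ring of functions on a smooth affine surface this scheme is smooth, by a theorem of Fogarty \cite{Fo}.

Bocklandt, Galluzzi and Vaccarino \cite{BGV} showed that Fogarty's theorem does not carry over to $2$-Calabi-Yau ($2$-CY) algebras. Their general result \cite[Theorem 1.3]{BGV} is about a component which contains a simple representation, and for which the corresponding component of $\Rep^n_A/\!\!/\GL_n$ has dimension greater than $2$. Such a component is smooth exactly when all its representations are simple. They also settle surface groups, and preprojective algebras in the dimension vectors of simple representations. Components without simple representations, Fogarty's among them, lie outside these theorems. Later work has described the local models and the singularities of the representation schemes \cite{Bu,Da,Ve}, but we know of no extension of the smoothness criterion.

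Here we find all the smooth components, for every finitely generated $2$-CY algebra. By a component we mean a connected component. An irreducible component along which $\Hilb_A^n$ is smooth is of course a connected component.

For the preprojective algebra $\Pi(Q)$ the answer is combinatorial. Let $g_i$ be the number of loops of the quiver $Q$ at the vertex $i$, let $\epsilon_i$ be the coordinate vector, and let $(-,-)$ be the symmetrized Euler form. For $g_i=0$ put $s_i*\alpha=\alpha+(1-(\alpha,\epsilon_i))\epsilon_i$.

\begin{theorem}\label{mainprep}
Let $Q$ be any finite quiver and $\alpha$ any dimension vector. The scheme $\Hilb^\alpha_{\Pi(Q)}$ is nonempty and smooth if and only if the operations $s_i*$ transform $\alpha$ into a dimension vector $\beta$ such that no arrow joins two different vertices of its support, $\beta_i=0$ when $g_i=0$, and $\beta_i\le 1$ when $g_i\ge2$. In that case $\Hilb^\alpha_{\Pi(Q)}\cong\prod_i\Hilb^{\beta_i}(\mathbb A^{2g_i})$.
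\end{theorem}

The general statement needs some terminology. All simple modules are taken to be finite-dimensional, and a simple module $S$ is \emph{rigid} if $\Ext^1_A(S,S)=0$. A \emph{simple family} of degree $d$ is a component $Y$ of $\Rep^d_A/\!\!/\GL_d$ all of whose points are simple. Let $H(Y,e)$ be the set of left ideals $I$ such that $A/I$ has length $e$ and has all its composition factors in $Y$. We call $(Y,e)$ a \emph{block} in the three cases below. In each of them $H(Y,e)$ turns out to be a smooth component.
\begin{itemize}
\item[(G)] $Y$ is a single rigid module and $0<e<d$. Then $H(Y,e)$ is the Grassmannian $\Gr(e,d)$.
\item[(B)] $\dim Y>0$ and $e=1$. Then $H(Y,1)$ is a Brauer-Severi scheme over $Y$, with fibre $\mathbb P^{d-1}$.
\item[(F)] $\dim Y=2$, $d=1$ and $e\ge2$. Then $H(Y,e)=\Hilb^e(Y)$.
\end{itemize}
The \emph{Weyl group} $W$ of $A$ is the Coxeter group with one generator $s_S$ for each rigid simple $S$, in which $s_Ss_T$ ($S\ne T$) has order $2$, $3$ or $\infty$ according as $\dim\Ext^1_A(S,T)$ is $0$, $1$ or larger. Let $\m_S$ be the annihilator of $S$. For a reduced expression $\sigma=s_{S_l}\cdots s_{S_1}$, the ideal $\m_\sigma=\m_{S_l}\cdots\m_{S_1}$ depends only on $\sigma$ \cite[Theorem 1.7]{CBK}.

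A \emph{datum} consists of a set of blocks $(Y_1,e_1),\dots,(Y_r,e_r)$, $r\ge0$, and an element $\sigma\in W$, such that
\begin{itemize}
\item for $i\ne j$ we have $Y_i\neq Y_j$, and $\Ext^1_A(S,T)=0$ for $S\in Y_i$, $T\in Y_j$;
\item $\sigma s_T$ is longer than $\sigma$ whenever some $Y_i$ is the single point $T$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be a finitely generated $2$-CY algebra.
\begin{enumerate}
\item For every datum, the map
\[
(I_1,\dots,I_r)\longmapsto \m_\sigma\,(I_1\cap\dots\cap I_r)
\]
is an isomorphism of $\prod_i H(Y_i,e_i)$ onto a smooth component of $\coprod_{n\ge0}\Hilb^n_A$. Every smooth component comes from exactly one datum.
\item For a component $H$ of $\Hilb^n_A$ the following are equivalent: $H$ is smooth; $H_{\mathrm{red}}$ is smooth; $\dim\End_A(A/I)$ is the same for all $I\in H$.
\end{enumerate}
\end{theorem}

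In particular the dimension hypothesis of \cite{BGV} is unnecessary, and Fogarty's theorem has a converse.

\begin{corollary}\label{cor}
Let $A$ be a finitely generated $2$-CY algebra.
\begin{enumerate}
\item If $A/I$ is simple, the component of $\Hilb^n_A$ through $I$ is smooth if and only if the component of $\Rep^n_A$ through $A/I$ consists of simple representations.
\item $\Hilb^n_A$ is smooth for all $n$ if and only if non-isomorphic simple modules have no extensions and every non-rigid simple module is one-dimensional.
\end{enumerate}
\end{corollary}

We can also locate the singularities inside the remaining components. The Hilbert-Chow morphism $\pi:\Hilb^n_A\to\Rep^n_A/\!\!/\GL_n$ sends $I$ to the formal sum $v=\sum v_SS$ of the composition factors of $A/I$. Such formal sums will be called \emph{cycles}. With $\chi$ the Euler form, $W$ acts on cycles by
\[
s_S*v=v+(\dim S-\chi(v,S))\,S .
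\]
A cycle $v\ge0$ is \emph{elementary} if distinct simples in its support have no extensions, and each $S$ in its support satisfies one of the following: $S$ is rigid and $v_S\le\dim S$; or $v_S=1$; or $\dim S=1$ and $\dim\Ext^1_A(S,S)=2$.

\begin{theorem}\label{mainloc}
Let $A$ be a finitely generated $2$-CY algebra.
\begin{enumerate}
\item Let $Z$ be an irreducible component of $\Hilb^n_A$ and $I\in Z$. Then $\dim\Ext^1_A(A/I,A/I)\ge\dim\pi(Z)$, with equality if and only if $\Hilb^n_A$ is smooth at $I$.
\item The fibre $\pi^{-1}(v)$ is nonempty and consists of smooth points of $\Hilb^n_A$ if and only if the orbit $W*v$ contains an elementary cycle.
\end{enumerate}
\end{theorem}

Unlike \cite{BGV}, we do not pass to local quivers and $A_\infty$-models. We work with the left ideals themselves, and follow the subalgebra of elements which stabilize every ideal in a fibre of $\pi$ by right multiplication. It is unchanged by $W$, and it must be large if the fibre contains no singular point.

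Several ingredients have earlier sources. The link between tangent spaces and endomorphisms is \cite[Theorem 5.2]{BGV}. The ideals $\m_\sigma$ come from \cite{IR,BIRS,CBK}, and were applied to moduli spaces in \cite{SY}. We move between fibres by the Hecke correspondences of Nakajima \cite{Na}. For a Dynkin quiver the fibres are his Lagrangian quiver varieties, and Theorem \ref{mainloc}(2) then reflects the description of weights of multiplicity one in \cite{BZ}. Other debts are indicated where they occur.

Section \ref{nhs} contains what we need about arbitrary algebras, and section \ref{CY} the consequences of the Calabi-Yau condition. In section \ref{loc} we study tangent spaces and reflections, and prove Theorem \ref{mainloc}(1). In section \ref{fib} we show that the fibres of $\pi$ are connected and prove Theorem \ref{mainloc}(2). Section \ref{comp} contains the proofs of the other statements and some examples.

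\section{Notations}\label{not}
\begin{itemize}
\item Modules are left modules and points are $k$-points. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom_A$ and $\Ext^i_A$.
\item $S,T,U$ denote simple modules, taken up to isomorphism, and $d_S=\dim S$.
\item $\Hilb_A=\coprod_{n\ge0}\Hilb^n_A$. The only point of $\Hilb^0_A$ is $A$, which is also the empty intersection of ideals.
\item $\Rep^n_A$ is the scheme of homomorphisms $A\to\Mat_n$. We put $X^n=\Rep^n_A/\!\!/\GL_n$ and $X=\coprod_{n\ge0}X^n$.
\item $\Lambda$ is the group of cycles, that is, the free abelian group on the simples. It is ordered coefficientwise, and $|v|=\sum v_Sd_S$.
\item $\II(I)=\{a\in A: Ia\subset I\}$ is the idealizer of a left ideal $I$, so that $\II(I)/I\cong\End_A(A/I)^{\mathrm{op}}$.
\item $\Pi(Q)=k\overline Q/(\sum_{a\in Q_1}[a,a^*])$, where $\overline Q$ is the double of $Q$. The open and closed subscheme $\Hilb^\alpha_{\Pi(Q)}$ consists of the ideals whose quotient has dimension vector $\alpha$.
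\end{itemize}

\section{Nori-Hilbert schemes}\label{nhs}
In this section $A$ is any finitely generated algebra.

\subsection{Representation schemes and the Hilbert-Chow morphism}
The pairs made of a representation and a generating vector form an open subscheme of $\Rep^n_A\times\mathbb A^n$, which is a principal $\GL_n$-bundle over $\Hilb^n_A$ \cite[Theorem 3.13]{BGV}. Let $\rho$ be a representation with underlying module $M\cong A/I$. It follows that $\Hilb^n_A$ is smooth at $I$ if and only if $\Rep^n_A$ is smooth at $\rho$, and likewise for the reduced schemes. The tangent space at $\rho$ is $\Der(A,\End_kM)$, and the inner derivations form the tangent space to the orbit. Hence
\begin{equation}\label{tan0}
\dim T_I\Hilb^n_A-n=\dim T_\rho\Rep^n_A-n^2=\ext^1(M,M)-\hom(M,M).
\end{equation}

We use the following known facts.
\begin{theorem}\label{facts}
\begin{enumerate}
\item \cite{Ar,Pr} Taking composition factors identifies the points of $X$ with the cycles $v\ge0$. The simples form an open subset of $X^n$, over which $\Rep^n_A$ is a principal $\PGL_n$-bundle.
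\item \cite[Theorem 4]{GV} The morphism $\pi:\Hilb^n_A\to X^n$ is projective.
\item \cite[Lemma 2.1]{MR} The addition $X^a\times X^b\to X^{a+b}$ is a finite morphism.
\end{enumerate}
\end{theorem}
\noindent The last reference covers free algebras, and the general case follows by restriction to closed subschemes.

Write $L(v)=\pi^{-1}(v)$, with the reduced structure, and put $L(v)=\emptyset$ if $v\not\ge0$. We call $v$ a \emph{weight} if $L(v)\ne\emptyset$. The weights form a closed subset $\cP\subset X$.

\begin{lemma}\label{open}
Let $Z$ be a smooth variety and $f:Z\to\Hilb_A$ an injective morphism with $\dim T_{f(z)}\Hilb_A=\dim_zZ$ for all $z$. Then $f$ is an open immersion.
\end{lemma}
\begin{proof}
The local dimension at $f(z)$ is at least $\dim_zZ$, so $\Hilb_A$ is smooth of that dimension at $f(z)$. In characteristic zero the claim now follows from Zariski's main theorem.
\end{proof}

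\subsection{Finite-dimensional quotients}\label{fd}
Let $R$ be a commutative $k$-algebra. A left ideal $\cI\subset A\otimes R$ whose quotient is free of finite rank over $R$ is finitely generated. Indeed, write $A\otimes R=\cI\oplus V$ as $R$-modules. Let $\cI'$ be the left ideal generated by the $\cI$-components of $1$ and of the products $xb$, where $x$ runs over generators of $A$ and $b$ over a basis of $V$. Then $\cI'\oplus V$ is a left ideal containing $1$, so $\cI'=\cI$.

By induction on $N$ it follows that $B=A/(\bigcap_{S\in\Sigma}\m_S)^N$ is finite-dimensional for every finite set $\Sigma$ of simples. All modules of length at most $N$ with composition factors in $\Sigma$ are $B$-modules. So the members of any finite number of fibres $L(v)$ can be regarded as left ideals of one finite-dimensional algebra $B$.

Two cycles $u,v\ge0$ are \emph{unlinked} if their supports are disjoint and there are no extensions, in either direction, between a simple in one support and a simple in the other. For $\Sigma=\supp(u+v)$ the algebra $B$ is then a product of two algebras, one for each support. Hence we have a bijection
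\begin{equation}\label{split}
L(u)\times L(v)\to L(u+v),\quad (I,J)\mapsto I\cap J,
\end{equation}
and $A/(I\cap J)=A/I\oplus A/J$.

\begin{lemma}\label{prod}
Let $I_1,\dots,I_r$ be smooth points of $\Hilb_A$ with pairwise unlinked cycles. Then $I=\bigcap I_i$ is a smooth point, and the local dimension at $I$ is the sum of those at the $I_i$.
\end{lemma}
\begin{proof}
By (\ref{tan0}) the dimensions of the tangent spaces add up. The map $(J_i)\mapsto\bigcap J_i$ is a morphism on the open set where $A\to\bigoplus A/J_i$ is onto. On its fibre over $I$ the tuple $(\pi(J_i))$ takes finitely many values, and by (\ref{split}) it takes the value $(\pi(I_i))$ only at $(I_i)$. So $(I_i)$ is isolated in this fibre, and the local dimension at $I$ is at least the sum of those at the $I_i$.
\end{proof}

\subsection{Crossings and bad weights}
\begin{definition}
A point $I\in\Hilb_A$ is a \emph{crossing} if $A/I\cong M_1\oplus M_2$ with $\Ext^1_A(M_2,M_1)\ne0$.

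Let $v$ be a weight and $B$ a finite-dimensional quotient of $A$ over which all $A/I$, $I\in L(v)$, are defined. We call $v$ \emph{bad} if $Ic\not\subset I$ for some $I\in L(v)$, some idempotent $e\in B$ and some $c\in e\,\rad(B)(1-e)$.
\end{definition}
The choice of $B$ does not matter, because a surjection of finite-dimensional algebras is onto on radicals and on idempotents. Note that if $u,v$ are unlinked weights and $u$ is bad, then $u+v$ is bad, by the product decomposition of $B$.

The next proof uses degenerations of the kind called top-stable of torus type in \cite{DHW}.

\begin{lemma}\label{badcross}
If $v$ is bad, then $L(v)$ contains a crossing.
\end{lemma}
\begin{proof}
Assume that $L(v)$ contains no crossing. Let $I\in L(v)$ and $M=B/I$. If $z$ generates $M$ and $f\in B$ is idempotent, then $Bfz\oplus M/Bfz$ is a quotient of $Bf\oplus B(1-f)=B$, with cycle $v$. Hence $\Ext^1_A(M/Bfz,Bfz)=0$, and $Bfz$ is a direct summand of $M$.

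Let $e$ be idempotent, $c\in e\,\rad(B)(1-e)$, and let $x\in M$ be the class of $1$. Put $x_2=(1-e)x$ and $M_2=Bx_2$, and write $M=M_1\oplus M_2$. The component $x_1$ of $x$ in $M_1$ generates $M_1$ and satisfies $ex_1=x_1$. The element $y=cx=cx_2$ lies in $e\,\rad M_2$. So $z=x_1+x_2+y$ generates $M$, and
\[
N=Bez=B(x_1+y)
\]
is a direct summand. Let $r:M\to N$ be a retraction. Since $r(y)\in\rad N$, the element $r(x_1)=x_1+y-r(y)$ generates $N$, and so $\dim N\le\dim M_1$. The projection $N\to M_1$ sends $x_1+y$ to $x_1$. It is onto, hence bijective.

Now $Ix=0$ gives $Ix_1=0$, so $I(x_1+y)=0$ and $Iy=0$. This says that $Ic\subset I$.
\end{proof}

\begin{lemma}\label{base}
If $\Ext^1_A(S,T)\ne0$, then $S+T$ is a bad weight, except possibly when $S=T$ and $d_S=1$.
\end{lemma}
\begin{proof}
Take a nonsplit extension $0\to T\to M\to S\to0$ and a primitive idempotent $f\in B$ with $fS\ne0$. Choose $x\in fM\setminus T$. It generates $M$, and its annihilator $I$ contains $e=1-f$. The space $fT$ has dimension $1$ if $T=S$, and is zero otherwise. So outside the excluded case $eT\ne0$. Since $T=\rad(B)x$, there is $c\in e\,\rad(B)f$ with $cx\neq0$. Then $ec=c\notin I$.
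\end{proof}

\section{Calabi-Yau algebras}\label{CY}
\subsection{Duality}
From now on $A$ is finitely generated and $2$-CY in the sense of \cite{Gi}. Thus $A$ has a finite resolution by finitely generated projective bimodules, and $\mathrm{RHom}_{A^e}(A,A^e)\cong A[-2]$, where $A^e=A\otimes A^{\mathrm{op}}$. The resolution can be taken of the form
\[
0\to F_2\to F_1\to F_0=A\otimes A\to A\to0 .
\]
There is a Hochschild cycle $\eta=\sum a_0\otimes a_1\otimes a_2$ such that the cap product with $\eta$ is an isomorphism $\mathrm H^i(A,E)\cong\mathrm H_{2-i}(A,E)$ for every bimodule $E$; see \cite{VdB} and \cite[Th\'eor\`eme 4.2]{La}. The following consequences are standard.

\begin{proposition}\label{dual}
Let $M,N$ be finite-dimensional modules.
\begin{enumerate}
\item $\Ext^i_A(M,N)\cong\Ext^{2-i}_A(N,M)^*$. For $i=1$ the perfect pairing is given on derivations by
$\omega(\xi,\zeta)=\sum\tr\big(a_0\,\xi(a_1)\,\zeta(a_2)\big)$. It vanishes when the cup product $\xi\cup\zeta$ is a coboundary.
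\item The Euler form $\chi(M,N)=\hom(M,N)-\ext^1(M,N)+\hom(N,M)$ induces a symmetric bilinear form on $\Lambda$, which is locally constant on $X\times X$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $E=\Hom_k(M,N)$ we have $\Ext^i_A(M,N)=\mathrm H^i(A,E)$ and $\mathrm H_j(A,E)^*=\mathrm H^j(A,E^*)$, and the trace identifies $E^*$ with $\Hom_k(N,M)$. This gives the duality. Up to sign, the resulting pairing is the evaluation of $\xi\cup\zeta$ on the cycle $\eta$, which is $\omega$.

The Euler form is additive on exact sequences, and equals the alternating sum of the dimensions of the spaces $\Hom_{A^e}(F_i,E)$. These spaces form vector bundles over the representation schemes, because $F_i$ is finitely generated projective.
\end{proof}

The next lemma is the analogue of Mukai's theorem \cite{Mu}; compare \cite[Corollary 6.8]{BGV}.

\begin{lemma}\label{mukai}
At a simple module $S$ the scheme $\Rep^{d_S}_A$ is smooth, and $X$ is smooth with tangent space $\Ext^1_A(S,S)$.
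\end{lemma}
\begin{proof}
Let $\mathrm{Spec}\,R$ be an affine open set of simple representations. The universal representation makes $E=\Mat_{d_S}(R)$ a bimodule, and $C^i=\Hom_{A^e}(F_i,E)$ is a finitely generated projective $R$-module. For every $R$-module $N$,
\[
\Hom_R(\Omega_R,N)=\Der(A,E\otimes_RN)=\ker(C^1\otimes_R N\to C^2\otimes_R N).
\]
The cokernel of $C^1\to C^2$ is $\mathrm H^2(A,E)\cong E/[A,E]$. The trace maps it onto $R$, and its fibres are one-dimensional by Proposition \ref{dual}. So it is isomorphic to $R$, and the functor above is exact in $N$. Thus $\Omega_R$ is projective, which in characteristic zero means that $R$ is smooth. The statement on $X$ follows from Theorem \ref{facts}(1).
\end{proof}

So the rigid simples are isolated points of $X$, and they have $\chi(S,S)=2$. A non-rigid $S$ deforms to a simple $S'\ne S$, and $\chi(S,S)=\chi(S,S')\le0$. Therefore
\begin{equation}\label{sign}
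\chi(S,T)\le0\quad\text{unless $S=T$ is rigid.}
\end{equation}

\subsection{The Weyl group}
For $\beta,v\in\Lambda$ put $\lambda_\beta(v)=|\beta|-\chi(v,\beta)$. Applying $\Hom_A(-,S)$ to $0\to I\to A\to A/I\to0$ we get
\begin{equation}\label{topsoc}
\hom(I,S)-\hom(S,A/I)=\lambda_S(v)\qquad\text{for } I\in L(v).
\end{equation}
A cycle $v\ge0$ is \emph{dominant} if $\lambda_S(v)\ge0$ for all $S$. This depends only on the component of $X$ containing $v$. By (\ref{sign}), for $v\ge0$ we have $\lambda_S(v)\ge d_S$ unless $S$ is rigid and lies in $\supp v$. Also $\lambda_S(v+T)\ge\lambda_S(v)$ for $T\ne S$.

The group $W$ acts on $\Lambda$ linearly by $s_S(v)=v-\chi(v,S)S$, and affinely by $s_S*v=v+\lambda_S(v)S$. The Coxeter relations hold for the affine action too: when $s_Ss_T$ has finite order, the two affine reflections have a common fixed point in $\Lambda\otimes\mathbb Q$. One checks on generators that
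\[
\sigma*(v+\beta)=\sigma*v+\sigma(\beta),\qquad\lambda_{\sigma(\beta)}(\sigma*v)=\lambda_\beta(v),
\]
and that $q(v)=2|v|-\chi(v,v)$ is invariant under the affine action. We need two standard properties \cite[Chapter 3]{Kac}.
\begin{itemize}
\item[(W1)] For $S$ rigid, $\sigma(S)>0$ if $\sigma s_S$ is longer than $\sigma$, and $\sigma(S)<0$ otherwise.
\item[(W2)] If $v$ and $\sigma*v$ are dominant, then $\sigma$ is a product of generators $s_S$ with $\lambda_S(v)=0$. In particular $\sigma*v=v$.
\end{itemize}
The second follows from the first by induction on the length, since $\sigma(S)<0$ gives $0\le\lambda_S(v)=\lambda_{\sigma(S)}(\sigma*v)\le0$.

\section{Local geometry}\label{loc}
For $I\in L(v)$ and $M=A/I$, formula (\ref{tan0}) becomes
\begin{equation}\label{tan}
\dim T_I\Hilb_A=|v|-\chi(v,v)+\hom(M,M)=q(v)-\codim_A\II(I).
\end{equation}
In particular $\hom(M,M)$ and $\ext^1(M,M)$ are locally constant on the smooth locus of $\Hilb_A$. The same holds on the smooth locus of $\Rep^n_A$.

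\begin{lemma}\label{cross}
Let $I$ be a crossing in a component $H$. Then $H_{\mathrm{red}}$ is singular at $I$, and the function $J\mapsto\dim\End_A(A/J)$ is not constant on $H$.
\end{lemma}
\begin{proof}
Let $\rho$ be a block diagonal representation on $M=A/I=M_1\oplus M_2$. By Proposition \ref{dual} there are derivations $\xi:A\to\Hom_k(M_2,M_1)$ and $\zeta:A\to\Hom_k(M_1,M_2)$ such that $\xi\cup\zeta$ is not a coboundary.

The lines $\rho+t\xi$ and $\rho+t\zeta$ lie in $\Rep^n_A$, so $\xi+\zeta$ is tangent to the reduced scheme. If that scheme were smooth at $\rho$, there would be a representation $\rho+t(\xi+\zeta)+t^2\theta$ over $k[t]/(t^3)$. Then $(\xi+\zeta)\cup(\xi+\zeta)$ would be a coboundary, and so would its first diagonal block $\xi\cup\zeta$. This proves the first claim.

For $t\ne0$ the representations $\rho+t\xi$ all define the same nonsplit extension $E$ of $M_2$ by $M_1$. A generator for $\rho$ remains one for general $t$, so $E\cong A/J$ with $J\in H$. We have $E\not\cong M$, since $\hom(M_2,E)<\hom(M_2,M)$. So the orbit of $M$ lies in the boundary of the orbit of $E$, and $\hom(E,E)<\hom(M,M)$.
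\end{proof}

\subsection{Proof of Theorem \ref{mainloc}(1)}
Let $M=A/I$, with representation $\rho$. Let $R\ni\rho$ be the irreducible component of $\Rep^n_A$ corresponding to $Z$. Its image in $X^n$ has dimension $\delta=\dim\pi(Z)$. The fibres of $R\to X^n$ are unions of orbits, and a general orbit in $R$ has dimension at least $n^2-\hom(M,M)$. Hence
\[
n^2-\hom(M,M)+\delta\le\dim R\le\dim T_\rho\Rep^n_A=n^2-\hom(M,M)+\ext^1(M,M).
\]
This gives the inequality, and shows that equality implies smoothness.

For the converse we use that the fibres over $X$ are isotropic, an idea familiar from symplectic resolutions \cite{Kal}. Assume that $\rho$ is a smooth point, and let $R^\circ$ be the set of smooth points of $\Rep^n_A$ lying on $R$. Every representation is conjugate to a block upper triangular one with simple diagonal blocks. So there are sizes $d_1,\dots,d_m$ and a smooth irreducible locally closed $V\subset R^\circ$, consisting of representations of that shape, such that $\GL_n\times V\to R^\circ$ is dominant. By generic smoothness there is $\rho'\in V$, with module $M'$, for which
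\[
p:T_{\rho'}V\to\Ext^1_A(M',M')
\]
is onto.

Let $g:V\to\prod X^{d_i}$ record the diagonal blocks. A vector $\xi\in T_{\rho'}V$ is a block upper triangular derivation, and by Lemma \ref{mukai} its image $dg(\xi)$ is the tuple of the $\Ext^1$-classes of its diagonal blocks $\xi_{ii}$. The formula for $\omega$ gives
\[
\omega(\xi,\zeta)=\sum_i\omega(\xi_{ii},\zeta_{ii})\qquad\text{for }\xi,\zeta\in T_{\rho'}V .
\]
Since $p$ is onto and $\omega$ is perfect, $\ker dg\subset\ker p$. So $\dim g(V)\ge\ext^1(M',M')=\ext^1(M,M)$. The addition map is finite, whence $\delta\ge\dim g(V)\ge\ext^1(M,M)$. \qed

\subsection{Reflections}
Let $S$ be rigid and $\m=\m_S$. The module $A/\m^2$ is finite-dimensional and has only $S$ as a composition factor. So it is semisimple, and $\m^2=\m$. Put
\[
\cU^+_S=\{I\in\Hilb_A:\hom(S,A/I)=0\},\qquad\cU^-_S=\{J\in\Hilb_A:\hom(J,S)=0\}.
\]
Both sets are open, by semicontinuity and (\ref{topsoc}). For $J\in\Hilb_A$ put $\tilde J=\{a\in A:\m a\subset J\}$. Then $\tilde J/J$ is the sum of the copies of $S$ in $A/J$, and $\tilde J\in\cU^+_S$ because $\m^2=\m$.

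\begin{lemma}\label{refl}
The map $I\mapsto\m I$ is a bijection $\cU^+_S\to\cU^-_S$. It satisfies $\pi(\m I)=s_S*\pi(I)$ and $\II(\m I)=\II(I)$, and it induces an isomorphism between the smooth loci.
\end{lemma}
\begin{proof}
We have $I\in\cU_S^+$ if and only if $\tilde I=I$, and $J\in\cU_S^-$ if and only if $\m J=J$. It follows that $I\mapsto\m I$ and $J\mapsto\tilde J$ are inverse bijections. For $I\in\cU^+_S$ the module $I/\m I$ is a sum of $\lambda_S(\pi(I))$ copies of $S$, by (\ref{topsoc}). This gives the formula for $\pi(\m I)$. Clearly $\II(I)\subset\II(\m I)$. Conversely, $\m Ia\subset\m I\subset I$ implies $Ia\subset\tilde I=I$.

Both bijections are morphisms of the reduced schemes. Indeed, let $\cI\subset A\otimes R$ be a family in $\cU^+_S$, with $R$ reduced of finite type. By \S\ref{fd} the $R$-module $(A\otimes R)/\m\cI$ is finite. Its fibres $A/\m I$ have locally constant dimension, so it is locally free. In the other direction, $\tilde J/J$ is the common kernel on $A/J$ of finitely many generators of the left ideal $\m$. On $\cU^-_S$ its dimension is locally constant by (\ref{topsoc}), so it is a subbundle over a reduced base.

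Thus the local dimensions at $I$ and $\m I$ agree. So do the dimensions of the tangent spaces, by (\ref{tan}) and the invariance of $q$.
\end{proof}

For a weight $v$ put $\II(v)=\bigcap_{I\in L(v)}\II(I)$.

\begin{lemma}\label{prop}
Let $v$ be a weight and $S$ a simple module.
\begin{enumerate}
\item If $\lambda_S(v)\ge1$, then $v+S$ is a weight. If $\lambda_S(v)\ge2$, then $\II(v+S)\subset\II(v)$; hence $v+S$ is bad if $v$ is.
\item If $S$ is rigid, then $s_S*v$ is a weight and $\II(s_S*v)=\II(v)$; hence $s_S*v$ is bad if and only if $v$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I\in L(v)$.

(1) By (\ref{topsoc}), $I$ has a submodule with quotient $S$. If $\lambda_S(v)\ge2$ it has two of them, and it is their sum.

(2) Write $\tilde I/I\cong S^e$. By (\ref{topsoc}) we have $\tilde I/\m\tilde I\cong S\otimes k^p$ with $p=\lambda_S(v)+2e$. The left ideals between $\m\tilde I$ and $\tilde I$ correspond to the subspaces of $k^p$. The ideal $I$ gives a subspace of codimension $e$, and the subspaces of codimension $p-e$ give points of $L(s_S*v)$. So $s_S*v$ is a weight.

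If $0<e<p$, every subspace of $k^p$ is a sum or an intersection of subspaces of codimension $p-e$, and therefore $\II(s_S*v)\subset\II(I)$. If $e=0$ or $e=p$, the same inclusion follows from $\II(\m\tilde I)=\II(\tilde I)$. Thus $\II(s_S*v)\subset\II(v)$, and we conclude by symmetry.
\end{proof}

So $W$ acts on $\cP$. It acts by homeomorphisms: for $m\geq 0$, the bijection $v\mapsto v+mS$ between the open and closed sets $\{\lambda_S=m\}$ and $\{\lambda_S=-m\}$ of $\cP$ is continuous and closed, by Theorem \ref{facts}(3). Moreover every orbit in $\cP$ contains a dominant weight, because $\lambda_S(v)<0$ implies that $S$ is rigid and $|s_S*v|<|v|$.

\section{The fibres of the Hilbert-Chow morphism}\label{fib}
\subsection{Connectedness}
A \emph{path} from $u\ge0$ to $v$ is a word $S_1\dots S_l$ in the simples such that $v=u+S_1+\dots+S_l$ and
\[
\lambda_{S_j}(u+S_1+\dots+S_{j-1})\ge1\qquad(1\le j\le l).
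\]
The next argument is adapted from \cite[Proposition 11.2]{Kac}.

\begin{lemma}\label{path}
Let $0\le u\le v$, and assume $\lambda_S(v)\ge0$ for all $S\in\supp(v-u)$. Then there is a path from $u$ to $v$. In particular every dominant cycle is a weight.
\end{lemma}
\begin{proof}
Let $\gamma=v-u\ne0$ and $\Sigma=\supp\gamma$. By induction it suffices to find $S\in\Sigma$ with $\lambda_S(u)\ge1$. If there is none, then $\chi(u,S)\ge d_S\ge\chi(v,S)$ for all $S\in\Sigma$. Let $u'$ be the part of $u$ supported on $\Sigma$. For $S\in\Sigma$ we get $\chi(\gamma,S)\le0$ and, by (\ref{sign}), $\chi(u',S)\ge\chi(u,S)>0$. The first inequality gives $\chi(\gamma,u')\le0$ and the second gives $\chi(u',\gamma)>0$, a contradiction. For the last claim take $u=0$ and use Lemma \ref{prop}(1).
\end{proof}

For quiver varieties, connectedness is due to Crawley-Boevey \cite{CB}. In our situation there is a direct proof.

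\begin{proposition}\label{conn}
For every weight $v$ the fibre $L(v)$ is connected. Hence the components of $\Hilb_A$ are the preimages of the components of $\cP$.
\end{proposition}
\begin{proof}
The second statement follows from the first because $\pi$ is proper. We prove the first by induction on $|v|$, the case $v=0$ being trivial.

Suppose that $1\le m\le\lambda_S(v-mS)$, and consider the projective variety of pairs $(I,J)\in L(v-mS)\times L(v)$ with $\m_SI\subset J\subset I$. By (\ref{topsoc}) its fibres over $L(v-mS)$ are nonempty Grassmannians. By induction it is connected or empty, and so is its image
\[
\{J\in L(v):\hom(S,A/J)\ge m\}.
\]
If $\lambda_S(v)=-m<0$ for some $S$, then $\lambda_S(v-mS)=m$, and this image is all of $L(v)$ by (\ref{topsoc}). So we may assume that $v$ is dominant. Then $\lambda_S(v-S)\ge1$ for all $S\in\supp v$. The sets
\[
L_S=\{J\in L(v):\hom(S,A/J)\ge1\},\qquad S\in\supp v,
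\]
are therefore connected or empty, and they cover $L(v)$. We observe:
\begin{itemize}
\item[$(\dagger)$] If $S\ne T$, $\lambda_S(v-S-T)\ge1$, and $\hom(T,A/I)\ne0$ for some $I\in L(v-S)$, then $L_S\cap L_T\ne\emptyset$.
\end{itemize}
Indeed, choose $I'\supset I$ with $I'/I\cong T$, and then $I''\subset I'$ with $I'/I''\cong S$. The ideal $J=I\cap I''$ has $I'/J\cong S\oplus T$.

Call $S$ \emph{final} if it is the last letter of a path from $0$ to $v$. In that case $L_S\neq\emptyset$.

\emph{Step 1: the sets $L_S$ with $S$ final lie in a single component of $L(v)$.} Two paths with the same endpoints are connected, through paths, by exchanges of adjacent distinct letters. To see this, let the first path begin with $S$, and move the first $S$ of the second path to the front, one place at a time. Each intermediate word is a path, because adding one simple to a cycle does not decrease $\lambda_U$ for any other simple $U$. Now use induction on the length. An exchange alters the last letter only if it turns a path $\dots TS$ into a path $\dots ST$. The hypotheses of $(\dagger)$ then hold, so $L_S$ meets $L_T$.

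\emph{Step 2: every component $C$ of $L(v)$ contains $L_S$ for some final $S$.} Fix a path $S_1\dots S_l$ from $0$ to $v$. Let $i$ be the largest index such that $L_{S_i}$ meets $C$, and put $S=S_i$ and $u=S_1+\dots+S_{i-1}$. Then $L_S\subset C$, and $v-S$ is a weight. Let $T=S_j$ with $j>i$. By the choice of $i$, the letter $S$ does not occur after place $i$, and $L_S\cap L_T=\emptyset$. Hence $\lambda_S(v-S-T)\ge\lambda_S(u)\ge1$, and $(\dagger)$ gives $\hom(T,A/I)=0$ for $I\in L(v-S)$. So $\lambda_T(v-S)\ge0$ by (\ref{topsoc}). Lemma \ref{path} now provides a path from $u$ to $v-S$. Putting $S_1\dots S_{i-1}$ before it and $S$ after it, we see that $S$ is final.
\end{proof}

\subsection{Dominant weights}
\begin{lemma}\label{dombad}
A dominant weight $v$ is bad in each of the following cases:
\begin{itemize}
\item[(a)] $\Ext^1_A(S,T)\neq0$ for two distinct $S,T\in\supp v$;
\item[(b)] $v_S\ge2$ for a non-rigid $S$ with $d_S\ge2$.
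\end{itemize}
\end{lemma}
\begin{proof}
Make $\supp v$ a graph by joining distinct simples which have extensions. Let $\Sigma$ be the connected component of $S$, and $v'$ the part of $v$ supported on $\Sigma$. The cycles $v'$ and $v-v'$ are unlinked. They are dominant, hence weights. So it suffices to show that $v'$ is bad.

(a) The weight $S+T$ is bad by Lemma \ref{base}. Add the other members $U$ of $\Sigma$ one at a time, each adjacent to an earlier one. At each step $\lambda_U\ge d_U+1\ge2$, so $u=\sum_{U\in\Sigma}U$ is bad by Lemma \ref{prop}(1).

Take a path from $u$ to $v'$, and consider one of its steps, from $u'$ to $u'+U$. If $\lambda_U(u')\ge2$, badness is preserved by Lemma \ref{prop}(1). This is always the case when $U$ is not rigid, because $U$ has a neighbour in $\supp u'=\Sigma$. Otherwise $U$ is rigid and $\lambda_U(u')=1$. Then $u'+U=s_U*u'$, and Lemma \ref{prop}(2) applies.

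(b) By (a) we may assume $\Sigma=\{S\}$. The weight $2S$ is bad by Lemma \ref{base}, and $\lambda_S(jS)\ge d_S\ge2$ for all $j\ge0$.
\end{proof}

\begin{proposition}\label{nec}
Let $v=\sigma*u$ with $u$ a dominant weight. If some neighbourhood of $L(v)$ in $\Hilb_A$ contains no crossing, then $u$ is elementary.
\end{proposition}
\begin{proof}
Since $\pi$ is proper, Lemma \ref{badcross} gives a neighbourhood $V$ of $v$ in $X$ which contains no bad weight. By Lemma \ref{prop}(2), $u$ is not bad. By Lemma \ref{dombad}, distinct simples in $\supp u$ have no extensions. For a rigid $S\in\supp u$, dominance now reads $2u_S\le d_S$. Let $S$ be non-rigid with $u_S\ge2$. The same lemma gives $d_S=1$, and it remains to show that $\chi(S,S)=0$.

Suppose $\chi(S,S)<0$. Note that $v_S=u_S$, as $W$ changes only the coefficients of rigid simples. By Lemma \ref{mukai} there is a simple $S'\notin\supp u$, in the component of $X$ through $S$, with $v-S+S'\in V$. The cycle $S'-S$ lies in the radical of $\chi$. Hence $u'=u-S+S'$ is dominant and $\sigma*u'=v-S+S'$. But $S$ and $S'$ both occur in $u'$, and $\ext^1(S,S')=-\chi(S,S)>0$. So $u'$ is bad, and so is $\sigma*u'\in V$. This is a contradiction.
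\end{proof}

\subsection{Elementary cycles}
By Lemma \ref{mukai}, a simple family is a smooth variety of dimension $2-\chi(S,S)$, where $S$ is any of its points. The simple families of degree one are the components of $X^1$, the spectrum of the abelianization of $A$.

\begin{lemma}\label{blocks}
\begin{enumerate}
\item For each block $(Y,e)$ the set $H(Y,e)$ is a smooth component of $\Hilb_A$, of the form stated in the introduction.
\item An elementary cycle $u$ is a weight, and all points of $L(u)$ are smooth points of $\Hilb_A$.
\item A component $Y$ of $X$ which contains a simple module and consists of elementary cycles is a simple family.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S$ be rigid of dimension $d$, and $0\le e\le d$. The members of $L(eS)$ are the left ideals of $A/\m_S\cong\Mat_d(k)$ with quotient $S^e$, so they form $\Gr(e,d)$. By (\ref{tan0}) the tangent spaces of $\Hilb_A$ have dimension $e(d-e)$ there. So $L(eS)$ is a smooth component, by Lemma \ref{open}.

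In case (B), $\pi^{-1}(Y)$ is the $\mathbb P^{d-1}$-bundle associated with the principal bundle of Theorem \ref{facts}(1).

In case (F), $\Hilb^e(Y)$ is a closed subscheme of $\Hilb^e_A$. It is smooth and connected of dimension $2e$ \cite{Fo}. At its points $\hom(M,M)=e$ and $\chi(M,M)=0$, so the tangent spaces of $\Hilb_A$ have dimension $2e$ by (\ref{tan}). Thus $\Hilb^e(Y)$ is a smooth component. It meets $L(v)$ whenever $v$ is a sum of $e$ points of $Y$, so it equals $H(Y,e)$ by Proposition \ref{conn}.

(2) If $u$ is a multiple of one simple, this follows from the proof of (1) or from Lemma \ref{mukai}. In general use (\ref{split}) and Lemma \ref{prod}.

(3) By (2) and Proposition \ref{conn}, $\pi^{-1}(Y)$ is a smooth component mapping onto $Y$. So $\dim\End_A(A/I)$ is constant on it, and equal to $1$. Suppose that $u\in Y$ is not simple, and let $I\in L(u)$. Then either $A/I$ is decomposable, or $I$ lies in a block of type (F), where $\dim\End_A(A/I)=e\ge2$. Both are impossible.
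\end{proof}

Let $u$ be elementary and $\sigma\in W$. We say that $(u,\sigma)$ is \emph{normalized} if $\sigma(T)>0$ for all rigid $T\in\supp u$. This can always be arranged without changing $\sigma*u$. Indeed, the reflection in a rigid $T\in\supp u$ changes the sign of $T$ and fixes the other simples of $\supp u$, and $s_T*u$ is the elementary cycle obtained by replacing $u_T$ with $d_T-u_T$. So we may pass to
\begin{equation}\label{norm}
(\tau*u,\ \sigma\tau),\qquad\tau=\prod\{s_T: T\in\supp u\text{ rigid},\ \sigma(T)<0\}.
\end{equation}

\begin{lemma}\label{raise}
Let $(u,\sigma)$ be normalized, let $\sigma=s_{S_l}\cdots s_{S_1}$ be a reduced expression, and put $u_j=s_{S_j}\cdots s_{S_1}*u$. Then $L(u_{j-1})\subset\cU^+_{S_j}$ and $L(u_j)\subset\cU^-_{S_j}$ for $1\le j\le l$.
\end{lemma}
\begin{proof}
Put $\tau=s_{S_{j-1}}\cdots s_{S_1}$ and $\beta=\tau^{-1}(S_j)$. By (W1) we have $\beta>0$ and $\sigma(\beta)<0$. Suppose that $u_{j-1}-S_j=\tau*(u-\beta)$ is a weight. Then so is $u-\beta$, and $0<\beta\le u$. Thus $\beta$ is a combination of rigid simples of $\supp u$. These are pairwise orthogonal and $\chi(\beta,\beta)=2$, so $\beta$ is one of them. This contradicts $\sigma(\beta)<0$.

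So $u_{j-1}-S_j$ is not a weight, which gives the first inclusion. Its reflection $u_j+S_j$ is not a weight either, which gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{mainloc}(2)}
Let $L(v)$ be nonempty and contained in the smooth locus. That locus is open, and contains no crossing by Lemma \ref{cross}. So the dominant weight in $W*v$ is elementary, by Proposition \ref{nec}.

Conversely, let $v=\sigma*u$ with $u$ elementary and $(u,\sigma)$ normalized. By Lemma \ref{blocks}(2), $L(u)$ is nonempty and consists of smooth points. By Lemmas \ref{raise} and \ref{refl}, multiplication by $\m_{S_j}$ maps $L(u_{j-1})$ bijectively onto $L(u_j)$ and preserves smooth points. So the same holds for $L(v)=L(u_l)$. \qed

\medskip
The proof gives a finite test. Starting from $v\ge0$, apply $s_S*$ as long as the cycle is nonnegative and some $\lambda_S$ is negative. If a negative coefficient appears, $L(v)$ is empty. Otherwise we reach a dominant cycle, and $L(v)$ avoids the singular locus exactly when that cycle is elementary.

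\section{The smooth components}\label{comp}
\subsection{Proof of Theorem \ref{main}}
We begin with (2). If $H$ is smooth, then $H_{\mathrm{red}}$ is smooth, and $\dim\End_A(A/I)$ is constant by (\ref{tan}). Each of these two conditions implies that $H$ has no crossing, by Lemma \ref{cross}. Assume that $H$ has no crossing. By Proposition \ref{conn}, $H$ is a neighbourhood of $L(v)$ for every $v\in\pi(H)$. So $H$ is smooth, by Proposition \ref{nec} and Theorem \ref{mainloc}(2).

We prove (1) in three steps.

\emph{A datum gives a smooth component.} Let $C\subset X$ be the image of $\prod Y_i^{e_i}$ under addition. It is closed and connected. Its points are elementary; note that two distinct points of a two-dimensional simple family have no extensions, because $\chi$ vanishes on them. By (\ref{split}) and Lemmas \ref{prod} and \ref{open}, intersection of ideals is an open immersion $\prod H(Y_i,e_i)\to\Hilb_A$ with image $\pi^{-1}(C)$. So $\pi^{-1}(C)$ is a smooth component, and $C$ is a component of $\cP$.

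Choose a reduced expression $\sigma=s_{S_l}\cdots s_{S_1}$. As $W$ acts by homeomorphisms, each $H_j=\pi^{-1}(s_{S_j}\cdots s_{S_1}*C)$ is a component. By (W1) the pair $(u,\sigma)$ is normalized for all $u\in C$. Lemmas \ref{raise} and \ref{refl} show, by induction on $j$, that $H_j$ is smooth and that $I\mapsto\m_{S_j}I$ is an isomorphism $H_{j-1}\to H_j$. The composite is the map of the theorem, and its image is $\pi^{-1}(\sigma*C)$.

\emph{Every smooth component $H$ arises.} Write $\pi(H)=\sigma*C^+$, where $C^+$ is a component of $\cP$ containing a dominant weight. All points of $C^+$ are then dominant, and they are elementary by Proposition \ref{nec}.

Fix $u\in C^+$. Let $Y_1,\dots,Y_r$ be the distinct components of $X$ which contain a simple of $\supp u$, and let $e_i=\sum_{S\in Y_i}u_S$. The image $C$ of $\prod Y_i^{e_i}$ under addition is connected and contains $u$. Its points are dominant, hence weights, and so $C\subset C^+$. Every point of $Y_i$ is thus bounded above by an elementary cycle, and is itself elementary. By Lemma \ref{blocks}(3), $Y_i$ is a simple family.

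For any choice of $S_i\in Y_i$ the cycle $\sum e_iS_i$ lies in $C$, so it is dominant and elementary. It follows that each $(Y_i,e_i)$ is a block, with $2e_i\le d_{S_i}$ in the rigid case, and that members of different $Y_i$ have no extensions. By the first step $C$ is a component of $\cP$, so $C=C^+$. Finally apply (\ref{norm}). This replaces $e$ by $d-e$ in some blocks of type (G), and produces a datum for $H$.

\emph{The datum is unique.} Let $(C,\sigma)$ and $(C',\sigma')$ come from two data, with $\sigma*C=\sigma'*C'$. Let $W_0$ be generated by the commuting reflections $s_T$, where $T$ runs over the blocks of type (G) of the first datum, and define $W_0'$ likewise. There are $\tau\in W_0$ and $\tau'\in W_0'$ such that $\tau*C$ and $\tau'*C'$ consist of dominant weights.

Take $u\in\tau*C$ and put $\kappa=\tau'\sigma'^{-1}\sigma\tau$. Then $\kappa*u\in\tau'*C'$ is dominant. Since $\lambda_S(u)=0$ is possible only for rigid $S\in\supp u$, (W2) gives $\kappa\in W_0$ and $\kappa*u=u$. Because $0<e<d$ in type (G), the rigid simples of either datum are exactly those of $\supp u$. So $W_0'=W_0$ and $\sigma'\in\sigma W_0$. A nontrivial element of $W_0$ changes the sign of some $T$, whereas $\sigma(T)$ and $\sigma'(T)$ are both positive. Hence $\sigma=\sigma'$ and $C=C'$, and $C$ determines the blocks. \qed

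\subsection{Proof of Corollary \ref{cor}}
(1) Let $S=A/I$, and let $Y$ be the component of $X$ through $S$. If $Y$ is a simple family, then $\pi^{-1}(Y)$ is smooth by Lemma \ref{mukai}. Conversely, let the component through $I$ be smooth. If $S$ is rigid, then $Y=\{S\}$. If not, the cycle $S$ is dominant. So $Y$ consists of dominant weights, and the component through $I$ is $\pi^{-1}(Y)$. By Lemma \ref{cross} and Proposition \ref{nec} all points of $Y$ are elementary, and Lemma \ref{blocks}(3) applies.

(2) The conditions are necessary by Lemmas \ref{base}, \ref{badcross} and \ref{cross}. Assume that they hold. A non-rigid $S$ deforms to a simple $S'\ne S$, so $\chi(S,S)=\chi(S,S')=0$. If $v$ is a weight and $S$ is rigid, then $v_SS$ is a weight by (\ref{split}), so $v_S\le d_S$. Thus every weight is elementary, and Lemma \ref{blocks}(2) applies. \qed

\subsection{Proof of Theorem \ref{mainprep}}
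Add to $Q$ a vertex which carries a loop and is joined to every other vertex, and extend $\alpha$ by zero. This changes neither $\Hilb^\alpha_{\Pi(Q)}$ nor the condition in the theorem. So we may assume that $Q$ is connected and not Dynkin. Then $\Pi(Q)$ is $2$-CY, and $\chi$ is the form $(-,-)$ on dimension vectors \cite[Theorem 1.1 and \S2]{CBK}.

Let $X^\alpha$ be the part of $X$ with dimension vector $\alpha$, and let $S_i$ be the simple at the vertex $i$ on which all arrows vanish. Rescaling the arrows contracts $X^\alpha$ to the point $\sum\alpha_iS_i$, and preserves the closed subset $\cP\cap X^\alpha$. So $X^\alpha$ is connected, and $\Hilb^\alpha_{\Pi(Q)}$ is empty or connected by Proposition \ref{conn}.

It also follows that the simple families are exactly the spaces $X^{\epsilon_i}=\mathbb A^{2g_i}$. They have degree one, so there are no blocks of type (G), and the rigid simples are the $S_i$ with $g_i=0$. A datum therefore amounts to a vector $\beta$ as in the statement and an arbitrary $\sigma\in W$. Its component has dimension vector $\sigma*\beta$, and the result follows from Theorem \ref{main}. \qed

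\medskip
We close with three examples.

\begin{example}
If $Q$ has no loops, every smooth component of $\Hilb_{\Pi(Q)}$ is a reduced point, and these points are the ideals $\m_\sigma$. For $Q=\circ\to\circ$ their dimension vectors are $(0,0)$, $(1,0)$, $(0,1)$, $(1,2)$, $(2,1)$ and $(2,2)$. This agrees with \cite[\S5.2]{BGV}, where the scheme is found to be singular for $(1,1)$, smooth for $(1,2)$ and empty for $(1,3)$.
\end{example}

\begin{example}
Let $Q$ have two vertices joined by one arrow, and one loop at the first vertex. The only reflection is $(a,b)\mapsto(a,a+1-b)$. The scheme $\Hilb^{(a,b)}_{\Pi(Q)}$ is nonempty exactly for $0\le b\le a+1$. It is isomorphic to $\Hilb^a(\mathbb A^2)$ for $b=0$ and $b=a+1$, and it is singular for all values in between.
\end{example}

\begin{example}
Let $A=k[x,y]\rtimes\Gamma$, where $\Gamma\subset\mathrm{SL}_2(k)$ is finite and nontrivial. This algebra is Morita equivalent to the preprojective algebra of the McKay graph \cite{CBH}, so it is $2$-CY. Its simple families are single points, namely the irreducible representations $S_i$ of $\Gamma$. Hence the smooth components of $\Hilb_A$ are the products of Grassmannians $\Gr(e_i,\dim S_i)$ over sets of pairwise non-adjacent vertices of the McKay graph. Each such product occurs for infinitely many $n$, because $W$ is an affine Weyl group. The simple modules supported on free orbits move in a family of dimension $2$, the case left out of \cite[Theorem 1.3]{BGV}. By Corollary \ref{cor} their component is singular for every such $\Gamma$.
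\end{example}

\begin{thebibliography}{99}
\bibitem{Ar} M. Artin, \emph{On Azumaya algebras and finite dimensional representations of rings}, J. Algebra 11 (1969).
\bibitem{BZ} A. Berenstein, A. Zelevinsky, \emph{When is the multiplicity of a weight equal to 1?}, Funct. Anal. Appl. 24 (1990).
\bibitem{BGV} R. Bocklandt, F. Galluzzi, F. Vaccarino, \emph{The Nori-Hilbert scheme is not smooth for $2$-Calabi-Yau algebras}, J. Noncommut. Geom. 10 (2016); numbering as in arXiv:1410.1442.
\bibitem{BIRS} A. Buan, O. Iyama, I. Reiten, J. Scott, \emph{Cluster structures for $2$-Calabi-Yau categories and unipotent groups}, Compos. Math. 145 (2009).
\bibitem{Bu} N. Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, Int. Math. Res. Not. (2021).
\bibitem{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compos. Math. 126 (2001).
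\bibitem{CBH} W. Crawley-Boevey, M. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).
\bibitem{CBK} W. Crawley-Boevey, Y. Kimura, \emph{On deformed preprojective algebras}, J. Pure Appl. Algebra 226 (2022); arXiv:2108.00795.
\bibitem{Da} B. Davison, \emph{Purity and $2$-Calabi-Yau categories}, arXiv:2106.07692.
\bibitem{DHW} H. Derksen, B. Huisgen-Zimmermann, J. Weyman, \emph{Top-stable degenerations of finite dimensional representations II}, Adv. Math. 259 (2014).
\bibitem{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).
\bibitem{GV} F. Galluzzi, F. Vaccarino, \emph{Hilbert-Chow morphism for non commutative Hilbert schemes and moduli spaces of linear representations}, Algebr. Represent. Theory 13 (2010); arXiv:0808.3753.
\bibitem{Gi} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.
\bibitem{IR} O. Iyama, I. Reiten, \emph{Fomin-Zelevinsky mutation and tilting modules over Calabi-Yau algebras}, Amer. J. Math. 130 (2008).
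\bibitem{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem{Kal} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
\bibitem{La} T. Lambre, \emph{Dualit\'e de Van den Bergh et structure de Batalin-Vilkovisky sur les alg\`ebres de Calabi-Yau}, J. Noncommut. Geom. 4 (2010); arXiv:0907.4033.
\bibitem{MR} S. Meinhardt, M. Reineke, \emph{Donaldson-Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019); arXiv:1411.4062.
\bibitem{Mu} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).
\bibitem{Na} H. Nakajima, \emph{Quiver varieties and Kac-Moody algebras}, Duke Math. J. 91 (1998).
\bibitem{Pr} C. Procesi, \emph{Finite dimensional representations of algebras}, Israel J. Math. 19 (1974).
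\bibitem{SY} Y. Sekiya, K. Yamaura, \emph{Tilting theoretical approach to moduli spaces over preprojective algebras}, Algebr. Represent. Theory 16 (2013).
\bibitem{VdB} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. 126 (1998); erratum, 130 (2002).
\bibitem{Ve} T. Vernet, \emph{Rational singularities for moment maps of totally negative quivers}, Transform. Groups (2024); arXiv:2209.14791.
\end{thebibliography}

\end{document}
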